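\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Afr}{A_{\rm fr}}
\newcommand{\Abin}{A_{\rm bin}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\sG}{\mathsf G}
\title{Ternary Darcy--Maxwell--Stefan diffusion with arbitrary coefficients:\\ global classical solutions at low and at high density}
\author{Claude}
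\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study ternary Darcy--Maxwell--Stefan diffusion on bounded impermeable domains in dimensions two and three. For all positive molar masses and frictions, every positive compatible profile generates a global classical solution once it is multiplied by a sufficiently small or a sufficiently large constant. The two thresholds do not depend on the initial composition. They depend on the data only through bounds for the total density and, for the lower threshold in three dimensions, through its modulus of continuity. At any fixed density, solutions are global if one species is dilute, if the masses are nearly equal, or if two species are nearly identical. The proofs rest on a Liouville theorem for two-component systems: an ancient solution is constant if a convex characteristic curve touches its range from outside. This theorem allows colliding eigenvalues at the species faces, as well as the nonlocal drift that appears at high density. For general coefficients and three abundant species, a compact interval of density scales remains open.
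\end{abstract}

\section{Introduction and main results}
A gas mixture in a porous medium relaxes in two ways. Pressure differences drive a Darcy flow of the whole mixture, and composition differences drive diffusion of the species relative to each other. If the molar masses differ, each process disturbs the equilibrium of the other. The ratio of their speeds is proportional to the overall density. We show that for three species this coupling creates no singularity when the ratio is small or large, whatever the masses, the frictions and the initial composition.

Throughout, $\Omega\subset\R^d$ is a bounded connected domain of class $C^{2,\alpha}$, with $d\in\{2,3\}$ and $0<\alpha<1$.

\subsection{Equations and solution class}
We use the model of Bothe \cite{B}. The unknowns are the partial mass densities $r_1,r_2,r_3$. The coefficients are the inverse molar masses $m_i>0$ and the frictions $f_{ij}=f_{ji}>0$. Put
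\[
 \rho=\one\cdot r,\quad C=m\cdot r,\quad y=r/\rho,\quad M=\diag(m),\quad
 E=\one^\perp,\quad P_y=I-y\one^\top,
\]
\[
 (B_yJ)_i=\sum_{j\ne i}f_{ij}(y_jJ_i-y_iJ_j),\qquad L_y=(B_y|_E)^{-1}.
\]
The quantity $C$ is the pressure. For fixed $\lambda,\nu>0$ the problem is
\begin{equation}\label{eq:model}
 \partial_tr=\Div(\lambda r\nabla C+\nu J),\qquad J=L_y(M\nabla r-y\nabla C),\qquad
 \partial_nr=0\ \text{ on }\partial\Omega .
\end{equation}
The boundary condition is equivalent to zero normal flux of each species.

\begin{definition}\label{def:classical}
Fix $p>d+2$. A datum is \emph{admissible} if it lies in $W^{2-2/p,p}(\Omega;\R^3)$, has zero normal derivative, and has strictly positive components on $\bar\Omega$. A \emph{global classical solution} has strictly positive components, lies in $W^{1,p}(0,T;L^p)\cap L^p(0,T;W^{2,p})$ for all $T<\infty$, and lies in $C^1((0,\infty);C(\bar\Omega))\cap C((0,\infty);C^2(\bar\Omega))$.
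\end{definition}

\subsection{Global existence}
Fix a compact set of positive coefficients $(m_i,f_{ij})$. All thresholds below may depend on this set and on $\Omega,p,\lambda,\nu$.

\begin{theorem}[Global existence for arbitrary coefficients]\label{thm:main}
Fix $0<\rho_-<\rho_+<\infty$, and let $r^0$ be admissible with $\rho_-\le\rho^0\le\rho_+$. Problem \eqref{eq:model} has a unique global classical solution in each of the following situations.
\begin{enumerate}
\item \emph{Low density.} The initial value is $\delta r^0$ with $0<\delta\le\delta_-$. For $d=2$ the threshold $\delta_->0$ is independent of $r^0$. For $d=3$ it depends on $r^0$ only through a modulus of continuity of $\rho^0$.
\item \emph{High density.} The initial value is $\delta r^0$ with $\delta\ge\delta_+$. The threshold $\delta_+<\infty$ is independent of $r^0$.
\item \emph{Finite density.} The initial value is $r^0$, and for some labeling of the species one of the numbers
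\begin{equation}\label{eq:three}
 \|r_3^0\|_\infty,\qquad |m_1-m_2|+|m_2-m_3|,\qquad |m_2-m_3|+|f_{12}-f_{13}|
\end{equation}
is at most $\eta$. The threshold $\eta>0$ is independent of $r^0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts 1 and 2 are Theorems~\ref{thm:low} and~\ref{thm:high}, with $\Lambda=\lambda\delta/\nu$. If part 3 failed, there would be counterexamples with $\eta\to0$ and convergent coefficients. Theorem~\ref{thm:finite}, applied at the limiting coefficients, excludes them.
\end{proof}

\begin{corollary}\label{cor:all}
If $m_1=m_2=m_3$, or if $m_2=m_3$ and $f_{12}=f_{13}$, then every admissible datum is global. The second case contains all binary mixtures.

If $d=2$, then for each $\Gamma>1$ there is $\eta>0$ with the following property. All admissible data with $\max\rho^0\le\Gamma\min\rho^0$, of any size, are global whenever $\|y_3^0\|_\infty$ or one of the last two numbers in \eqref{eq:three} is at most $\eta$.
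\end{corollary}

\begin{proof}
The first claim is a case of part 3. For the second, write the datum as $\delta r^0$ with $1\le\rho^0\le\Gamma$. Parts 1 and 2 cover $\delta\notin[\delta_-,\delta_+]$. Part 3, with density bounds $\delta_-$ and $\Gamma\delta_+$, covers the rest.
\end{proof}

In \cite[Theorem 1.1]{B}, low-density existence is proved for coefficients near two special families, with a threshold that depends on the whole profile. Part 1 removes both the restriction on the coefficients and the dependence on the composition. Part 2 has no counterpart there. Part 3 needs one dilute species instead of two. Unlike \cite[Theorem 4.1]{B}, it does not confine the other two to a characteristic region. The criterion of small mean oscillation in \cite{B} is independent of our results.

One would like to know that every admissible datum is global for all coefficients. We neither prove nor disprove this. Theorem~\ref{thm:main} shows that along each ray $\{\delta r^0\}$ any exceptions lie in a compact interval of $\delta>0$. In that interval the blow-up limits have a three-dimensional state space, to which our Liouville theorem does not apply, and we have no a priori bound for the density.

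\subsection{Structure of the proofs}
\paragraph{Barriers.}
In each regime a singularity produces a nonconstant ancient solution of a system with two components. We touch its range from outside by a convex characteristic curve and rescale about points of almost contact. A logarithmic estimate forces the rescaled solutions onto the curve, where the system is scalar (Theorem~\ref{thm:liouville}). Only one curve is needed, and it may be straight. A species face therefore qualifies even if the eigenvalues collide on it.

\paragraph{Low and high density.}
At low density we compare $\rho$ with the solution of a linear scalar equation, and at high density we do the same for $C$. As long as the error is small, the Liouville theorem gives regularity of the composition. Entropy dissipation then improves the error. At high density the limit system retains a divergence-free drift, given by a singular integral of the composition gradient.

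\subsection{Relation to earlier work}
We take from \cite{B} the local theory, the shifted entropy, the reflection at the wall, and the Gibbs and molar coordinates. That paper reduces the low-density problem for a fixed profile to a Liouville property on the closed simplex \cite[Theorem 9.1]{B}. It proves the property for generic coefficients when the range stays away from the faces \cite[Theorem 7.1]{B}. Corollary~\ref{cor:rigid} proves it in general. The curvature computations in Lemma~\ref{lem:barriers} are from \cite{B}.

Without Darcy flow, large-data regularity is known for three species of equal mass \cite{ternary}, and for additive and affine Darken coefficients \cite{additive,darken}. These papers use Stieltjes roots, whose level lines are among our barriers. Druet and J\"ungel \cite{DJ} treat Darcy transport without Maxwell--Stefan diffusion. For general entropy systems there is a partial regularity theory \cite{BRZ}.

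A barrier satisfies the invariance conditions of Chueh, Conley and Smoller \cite{CCS}. Everywhere regularity has been derived from a strictly convex scalar subsolution in \cite{Wiegner,Trok}. Our argument uses Nash's Gaussian-weighted logarithm \cite{Nash}, Simon's blow-up and absorption arguments \cite{Simon}, and a frame moving with the local mean drift, as in Caffarelli and Vasseur \cite{CV}.

\section{Scaling, entropy and local theory}
If $\delta r$ solves \eqref{eq:model}, then in the time $\tau=\nu t$
\begin{equation}\label{eq:main}
 r_\tau=\Div(J+\Lambda r\nabla C)=\Div(A_\Lambda(r)\nabla r),\qquad
 A_\Lambda=L_yP_yM+\Lambda rm^\top,\qquad \Lambda=\lambda\delta/\nu .
\end{equation}
We work with \eqref{eq:main} from now on. Two planar matrix fields are attached to it. The \emph{frozen} matrix is $\Afr(y)=L_yP_yM|_E$ on the closed simplex $\Sigma$. The \emph{binary} matrix $\Abin$ is the restriction of $A_\Lambda$ to the face $r_3=0$.

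\paragraph{Conventions.}
A \emph{band} is a set of states $r\ge0$ with $\rho$ in a compact subinterval of $(0,\infty)$. Constants in $\lesssim$ may depend on $\Omega$, $p$, the band and the compact coefficient set. In Sections~\ref{sec:low} and~\ref{sec:high} they do not depend on $\Lambda$. In arguments by contradiction we always pass to convergent coefficients. We write $D_R(x)=\Omega\cap B_R(x)$ and $Q_R=B_R\times(-R^2,0]$. The translate of $Q_R$ to a pole $P$ is $Q_R(P)$, and $Q_R^\Omega$ is its part over $\Omega$. The mean of $v$ over a set $D$ is $(v)_D$. H\"older norms are parabolic.

\begin{proposition}[{\cite[Section 2 and Lemmas 3.1--3.4]{B}}]\label{prop:known}
Fix a band and $\Lambda>0$.
\begin{enumerate}
\item[(a)] Each admissible datum has a unique maximal solution on an interval $[0,T)$, classical on compact subintervals. If it stays in the band and $T<\infty$, then $\nabla r$ and all H\"older seminorms of $r$ are unbounded near $T$.
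\item[(b)] $A_\Lambda$ and $\Afr$ are smooth near the band and near $\Sigma$, and their eigenvalues there are positive. Where $r_i=0$, the $i$th rows of $B_y$ and $A_\Lambda$ are diagonal. Each species satisfies $\partial_\tau r_i=\Div(a_i\nabla r_i+r_iV_i)$ with $a_i\ge c>0$ and $|V_i|+|\nabla a_i|\lesssim|\nabla r|$.
\item[(c)] For $A=\Afr$ on $\Sigma$, and for $A=\Abin$ on the band, there is a smooth function $H$ with
\begin{equation}\label{eq:H}
 D^2H[\xi,\xi]\ge c|\xi|^2,\qquad D^2H[\xi,A\xi]\ge c|\xi|^2 .
\end{equation}
\item[(d)] Around each point of $\bar\Omega$ there are $C^{1,1}$ coordinates, on a ball of uniform radius, in which the evenly reflected solution lies in $W^{2,1}_p$ and solves
\begin{equation}\label{eq:chart}
 \cJ r_\tau=\Div(\sG A_\Lambda(r)\nabla r).
\end{equation}
The scalar $\cJ(x)$ and the spatial tensor $\sG(x)$ are uniformly Lipschitz. After a linear change they equal $1$ and $I$ at the center.
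\item[(e)] Dilate solutions with values in the band about points of $\bar\Omega$, at scales tending to zero. Suppose the dilated time intervals exhaust the past and the dilated gradients are uniformly bounded. Then a subsequence converges locally uniformly, with its gradients and up to the final time, to a solution on $\R^d\times(-\infty,0]$.
\item[(f)] For $x_0\in\bar\Omega$ and $0<h\le1$ there is a weight $\phi>0$ with $h|\nabla\phi|+h^2|D^2\phi|\lesssim\phi$, $\partial_n\phi\ge0$, $\int_\Omega\phi\lesssim h^d$, and $\phi\ge c$ on $D_h(x_0)$.
\end{enumerate}
\end{proposition}

At positive states, $B_y|_E$ and $P_yM|_E$ are self-adjoint and uniformly positive for $\langle v,v'\rangle_y=\sum_iv_iv_i'/y_i$. The free energy $H_0=\sum_im_ir_i(\log r_i-1)$ is bounded on a band. Its dissipation is
\[
 \cD=\Lambda|\nabla C|^2+\rho^{-1}\langle P_yM\nabla r,J\rangle_y .
\]
If $\Lambda$ is bounded below, then $\cD\gtrsim\sum_i|\nabla r_i|^2/r_i$. Since $\sum_iy_i\log^2r_i$ is bounded, the flux $\sum_im_i\log r_i\,(J_i+\Lambda r_i\nabla C)$ is $\lesssim((1+\Lambda)\cD)^{1/2}$. Hence, for Lipschitz $\zeta(x)$ and while the solution stays in the band,
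\begin{equation}\label{eq:entropy}
 \int_{\tau_1}^{\tau_2}\!\!\int_\Omega\zeta^2\cD\lesssim\int_\Omega\zeta^2+(1+\Lambda)(\tau_2-\tau_1)\int_\Omega|\nabla\zeta|^2 ,
\end{equation}
with a constant independent of $\Lambda$.

We use two standard linear results. The first is the De Giorgi--Nash estimate for scalar equations, up to a Neumann wall and up to the initial time \cite{Lieberman}. It implies that bounded ancient solutions on $\R^d$ are constant. The second is the interior Schauder estimate for systems $v_\tau=\Div(A\nabla v+G)+f$ \cite{Schlag}. If $A$ and $G$ are H\"older continuous, $f\in L^p$ and $v$ is bounded, then $\nabla v$ is H\"older continuous on smaller backward cylinders. By \eqref{eq:H}, our systems are strongly parabolic locally after a constant change of basis, so this estimate applies.

Fix a small radius $R_0=R_0(\Omega)\le1$ and put $\ell(s)=\min(\sqrt s,R_0)$.

\begin{lemma}[Forced scalar equations]\label{lem:scalar}
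Let $e$ be a continuous weak solution of $e_s=\Div(a\nabla e+F)$ with zero normal flux and $e(0)=0$. Let $a$ be measurable and lie between positive constants. Fix $(x,s)$, write $\ell=\ell(s)$, and set
\[
 \Theta^2=\sup_{x'\in\bar\Omega}\ell^{-d}\int_0^s\!\!\int_{D_\ell(x')}|F|^2,\qquad
 \mathcal F(R)^2=R^{-d}\int_{s-R^2}^s\int_{D_R(x)}|F|^2 .
\]
Then $|e(x,s)|\lesssim\Theta+\sum_{k\ge0}\mathcal F(2^{-k}\ell)$.
\end{lemma}

\begin{proof}
Test with $e\exp(-|\cdot-x|/\ell)$ if $\ell=\sqrt s$, and with $e$ otherwise. This gives $(e^2)_{D_\ell(x)}\lesssim\Theta^2$ at all times up to $s$.

Let $\mathsf e(R)$ be the root mean square deviation of $e$ from its mean on $Q_R^\Omega(x,s)$. Let $v$ solve the unforced equation on this cylinder, with the values of $e$ on the bottom and on the artificial lateral boundary. The energy estimate bounds the root mean square of $e-v$ by a multiple of $\mathcal F(R)$. The De Giorgi--Nash estimate for $v$ then gives $\mathsf e(\vartheta R)\le\frac12\mathsf e(R)+K\mathcal F(R)$, with a fixed power $\vartheta$ of $\frac12$ and a fixed $K$. Sum over the radii $\vartheta^k\ell$. Consecutive means differ by $O(\mathsf e(\vartheta^k\ell))$, and they converge to $e(x,s)$.
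\end{proof}

\section{Rigidity of ancient solutions}
\subsection{A Liouville theorem for planar systems}
In this section $d\ge2$ is arbitrary. Let $\mathcal K\subset\R^2$ be compact and convex. Let a matrix field $A$, a one-form $\omega$ and a function $H$ be smooth near $\mathcal K$, and assume \eqref{eq:H} on $\mathcal K$. We consider
\begin{equation}\label{eq:anc}
 u_t+U\cdot\nabla u=\Div(A(u)\nabla u),\qquad \Div U=0,\qquad
 \operatorname{curl}\big(U+\omega(u)[\nabla u]\big)=0 .
\end{equation}
An \emph{ancient solution} is a distributional solution on $\R^d\times(-\infty,0]$ with the following properties. The function $u$ is continuous and $\mathcal K$-valued, and $\nabla u$ is bounded. The drift $U$ is locally square integrable, and $U(t)$ is bounded in $\mathrm{BMO}(\R^d)$ uniformly in $t$. The case without drift is $\omega=0$, $U=0$. Since $u\in L^2H^1$ and $u_t\in L^2H^{-1}$ locally, the chain rule holds for smooth functions of $u$.

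\begin{definition}
Let $\cR\subset\mathcal K$ be compact. A \emph{barrier} for $\cR$ is a function $g(u)=\psi(u_1)-u_2$, in some affine coordinates and with $\psi$ smooth, such that:
\begin{enumerate}
\item[(i)] $\min_\cR g=0$;
\item[(ii)] near each point of $\cR\cap\{g=0\}$, the graph of $\psi$ is concave and its tangent is an eigenvector of $A$.
\end{enumerate}
\end{definition}

\begin{theorem}[Rigidity from a barrier]\label{thm:liouville}
If the closure $\cR$ of the range of $u$ has a barrier, then the ancient solution $u$ is constant.
\end{theorem}

\begin{proof}
\emph{Step 1: a frame adapted to a pole.}
Fix an even $\chi\in C_c^\infty(B_1)$ of integral one and put $\chi_R=R^{-d}\chi(\cdot/R)$. Given a pole $(x_0,t_0)$, solve
\[
 \dot X(t)=\big(\chi_{\sqrt{t_0-t}}*U(t)\big)(X(t)),\qquad X(t_0)=x_0,
\]
backward in time. By the BMO bound, the right side is locally square integrable in $t$. It is Lipschitz in $X$, with the integrable constant $O((t_0-t)^{-1/2})$. Pass to the variables $(x-X(t),t-t_0)$ and replace $U$ by $U-\dot X$. The result is an ancient solution with pole at the origin and
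\begin{equation}\label{eq:normal}
 \int\chi_{\sqrt{-t}}\,U(t)\,dx=0\quad\text{for almost all }t<0 .
\end{equation}
The dilations $u(Rx,R^2t)$, $RU(Rx,R^2t)$ preserve \eqref{eq:anc} and \eqref{eq:normal}. Define
\[
 \phi_R(x)=\frac R{(R^2+|x|^2)^{(d+1)/2}},\qquad
 \mathcal V(R,t)=\int\phi_R|\nabla u(t)|^2,\qquad
 \Phi(R)=\int_{-R^2}^0\mathcal V(R,t)\,dt .
\]
The quantity $\Phi$ is scale invariant, continuous in $R$, and $O(R^2)$. The ratio $\mathcal V(R,t)/R$ is nonincreasing in $R$.

Harmonic fields in BMO are constant. So, up to a constant, $-U(t)$ is the Leray projection of $\omega(u)[\nabla u]$. Split this field at radius $2R$. Use the $L^2$ bound for the inner part, and the bound $|x|^{-d-1}$ on the gradient of the kernel for the outer part. This gives $(|U-(U)_{B_R}|^2)_{B_R}\lesssim\mathcal V(R,t)$. Summing over dyadic balls and using \eqref{eq:normal}, we obtain for $R^2\ge-t$
\begin{equation}\label{eq:drift}
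 (|U(t)|^2)_{B_R}^{1/2}\lesssim\sum_{k\ge0,\ 4^{-k}R^2\ge-t}\mathcal V(2^{-k}R,t)^{1/2}.
\end{equation}

\emph{Step 2: a universal energy bound.}
Let $\Phi^*(R)=\sup_{R'\le R}\Phi(R')$. By \eqref{eq:drift} and the monotonicity of $\mathcal V/R$, for $l\ge0$,
\[
 \int_{-R^2}^0(|U|)_{B_{2^lR}}\,dt\lesssim
 \sum_{k\ge0}2^{-k}R\,\Phi(2^{-k}R)^{1/2}+2^{l/2}R\,\Phi(R)^{1/2}
 \lesssim2^{l/2}R\,\Phi^*(R)^{1/2}.
\]
Test the balance for $H(u)$ with $\phi_R$. We have $|\nabla\phi_R|\lesssim\phi_R/R$ everywhere, and $|\nabla\phi_R|\lesssim4^{-l}R^{-1}(2^lR)^{-d}$ where $|x|\sim2^lR$. Therefore
\[
 \Phi(R)\lesssim1+\int_{-R^2}^0\!\int|\nabla\phi_R|\,(|\nabla u|+|U|)\lesssim1+\Phi^*(R)^{1/2}.
\]
Thus $\Phi\lesssim1$, uniformly in the pole and the radius.

\emph{Step 3: choice of poles and scales.}
Suppose $u$ is not constant. Let $t_*\in[-\infty,0)$ be the supremum of the times before which $\nabla u$ vanishes. If $t_*=-\infty$, choose poles $P_j$ with $g(u(P_j))\to0$. Otherwise choose poles with times $t_j\downarrow t_*$ and $t_j>t_*$. In this second case $\sup_R\Phi\lesssim\|\nabla u\|_\infty^2(t_j-t_*)\to0$. In both cases $\Phi\not\equiv0$ at each pole.

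The function $R^{-1/2}\Phi(R)$ tends to zero at $0$ and at $\infty$. Dilate so that its maximum is attained at $R=1$, and call the result $(u_j,U_j)$. With $\sigma_j^2=\Phi(1)$ we have $0<\sigma_j\lesssim1$ and $\Phi(R)\le\sigma_j^2R^{1/2}$ for all $R$. Put $v_j=(u_j-u_j(0,0))/\sigma_j$. We claim that, for all $R>0$,
\begin{equation}\label{eq:growth}
 R^{-d}\iint_{Q_R}\big(|\nabla v_j|^2+|U_j/\sigma_j|^2\big)+(|v_j|^2)_{Q_R}\lesssim R^{1/2}.
\end{equation}
The bound for $\nabla v_j$ is immediate. The bound for $U_j$ follows from \eqref{eq:drift} and Minkowski's inequality in time. Next,
\begin{equation}\label{eq:vj}
 \partial_tv_j=\Div\big(A(u_j)\nabla v_j-(u_j-u_j(0,0))\otimes U_j/\sigma_j\big),
\end{equation}
and $u_j$ is bounded. The parabolic Poincar\'e inequality therefore bounds the variance of $v_j$ on $Q_R$ by $O(R^{1/2})$. Summation over dyadic cylinders, with $v_j(0,0)=0$, completes the proof of \eqref{eq:growth}.

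By the Aubin--Lions lemma, a subsequence $v_j$ converges to some $v$ in $L^2(Q_R)$ for every $R$. The gradients and the drifts converge weakly. We may assume that $\sigma_j$ and $u_j(0,0)$ converge.

\emph{Step 4: the limit vanishes.}
By \eqref{eq:growth} for small $R$, it suffices to show that $v$ is constant. If $\sigma_j\to0$, then \eqref{eq:vj} gives $v_t=A_*\Delta v$, where $A_*=\lim A(u_j(0,0))$. Interior estimates and \eqref{eq:growth} give $\sup_{Q_{R/2}}|\nabla v|\lesssim R^{-3/4}$. So $v$ is constant.

Assume now that $\lim\sigma_j>0$. Then we are in the case $g(u_j(0,0))\to0$. Let $(\alpha_{ik})$ be the matrix of $A$ in the basis $(1,\psi')$, $(0,-1)$. In this basis $\nabla u$ has the components $\nabla u_1$ and $\nabla g$. The chain rule gives
\[
 g_t+U\cdot\nabla g=\Div(\alpha_{21}\nabla u_1+\alpha_{22}\nabla g)
 -\psi''\nabla u_1\cdot(\alpha_{11}\nabla u_1+\alpha_{12}\nabla g).
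\]
Near a contact point, $\alpha_{21}$ vanishes on the graph and $\psi''\le0$. The entries $\alpha_{11},\alpha_{22}$ are eigenvalues at that point, so they are positive nearby. On the rest of $\cR$, the function $g$ is bounded below. Hence, with $a=\max(\alpha_{22},c_0)$ for a small $c_0>0$,
\[
 |\alpha_{21}|+|a-\alpha_{22}|+(\psi''\alpha_{11})_+\lesssim g\quad\text{on }\cR .
\]
For $\epsilon>0$ put $W=\log(1+g(u)/\epsilon)\ge0$. Divide the equation by $g+\epsilon$ and use Young's inequality. With constants $c,K$ independent of $\epsilon$,
\begin{equation}\label{eq:log}
 W_t\ge\Div(a\nabla W+Y)+c|\nabla W|^2-K(|\nabla u|^2+|U|^2),\qquad |Y|\le K|\nabla u| .
\end{equation}

Apply this to $u_j$ with $\epsilon=g(u_j(0,0))+1/j$, so that $W(0,0)\le\log2$. Let $\Gamma$ be the backward heat kernel with pole at the origin and constant diffusivity $a_0=a(u_j(0,0))$. Test \eqref{eq:log} with $\Gamma$. The term $(a_0-a)\nabla\Gamma\cdot\nabla W$ is absorbed by $c\Gamma|\nabla W|^2$, and $a$ is a Lipschitz function of $u$. Thus
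\[
 -\frac d{dt}\int\Gamma W\lesssim\int\Gamma\Big(|\nabla u_j|^2+|U_j|^2
 +|u_j-u_j(0,0)|^2\frac{|x|^2}{t^2}+|\nabla u_j|\frac{|x|}{|t|}\Big).
\]
By \eqref{eq:growth} and the Gaussian decay, the integral of the right side over $-R^2<t<-R^2/4$ is $O(R^{1/2}+R^{1/4})$. These bounds are summable over small dyadic $R$. Also $\int\Gamma W\to W(0,0)$ as $t\uparrow0$. Therefore $\int\Gamma W(t)$ is bounded, uniformly in $j$ and in $t$ on bounded intervals. Since $\epsilon\to0$, it follows that $g(u_j)\to0$ locally in measure.

The limit $u_\infty$ of $u_j$ thus takes its values in $\cR\cap\{g=0\}$. It is a function of its first component, so $\omega(u_\infty)[\nabla u_\infty]$ is a gradient. The weak limit of $U_j$ is therefore free of divergence and of curl. By \eqref{eq:growth} it is constant in $x$, and by \eqref{eq:normal} it vanishes. The first component now solves the uniformly parabolic scalar equation $\partial_tu_{\infty,1}=\Div(\alpha_{11}\nabla u_{\infty,1})$. It is bounded and ancient, hence constant. So $v$ is constant.

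\emph{Step 5: contradiction.}
Test the balance of the relative entropy $H(u_j\mid u_j(0,0))$ with a cutoff. Since $u_j$ is bounded, this gives for fixed $R$
\[
 \iint_{Q_R}|\nabla v_j|^2\le K_R\iint_{Q_{2R}}\big(|v_j|^2+|v_j|\,|U_j/\sigma_j|\big)\longrightarrow0 .
\]
By \eqref{eq:growth}, the region $|x|>R$ contributes $O(R^{-1/2})$ to $\int_{-1}^0\int\phi_1|\nabla v_j|^2$. So this integral tends to zero. But it equals $\Phi(1)/\sigma_j^2=1$.
\end{proof}

\subsection{Barriers for the Maxwell--Stefan matrices}
\begin{lemma}\label{lem:barriers}
For all positive coefficients, every nonempty compact subset of $\Sigma$ has a barrier for $\Afr$. Every nonempty compact subset of a binary band has a barrier for $\Abin$.
\end{lemma}

\begin{proof}
Suppose $\cR$ contains a state with a vanishing component. Then this component is a barrier, by Proposition~\ref{prop:known}(b). From now on $\cR$ consists of positive states.

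It suffices to find either a supporting characteristic line, or a smooth eigenvector field $(1,\kappa)$ near $\cR$ with concave integral curves. In the second case, cut $\kappa$ off outside a neighborhood of $\cR$. The solutions of $\psi'=\kappa(u_1,\psi)$ then foliate the plane, and the highest leaf that meets $\cR$ gives a barrier.

\emph{The binary matrix.}
If $m_1=m_2$, the lines of constant $\rho$ are characteristic. Otherwise let $a<b$ be the two inverse masses. Put $(X,Y)=\Lambda f_{12}(\rho,C)$ and $\mu=Y/X\in[a,b]$. In these coordinates
\[
 f_{12}\Abin=\begin{pmatrix}0&X\\-ab&Z\end{pmatrix},\qquad Z=Y+a+b-\mu .
\]
The eigenvectors are $(1,\kappa_\pm)$, where $X\kappa^2-Z\kappa+ab=0$. At $\kappa=\mu$ the left side equals $(\mu-a)(\mu-b)$. So $\kappa_-\le\mu\le\kappa_+$, strictly at positive states. Differentiation along an integral curve $Y=\psi(X)$ gives
\begin{equation}\label{eq:concave}
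 \psi''=\frac{\kappa_\pm(\mu-\kappa_\pm)}{X(2X\kappa_\pm-Z)}<0\qquad\text{wherever }\kappa_\pm\ne\mu .
\end{equation}

\emph{The frozen matrix.}
Write $f_{ij}=h_i+h_j$ with real $h_i$. On $E$ we have $\Afr=B^{-1}N$, where
\[
 B=(h\cdot y)I+P_y\diag(h),\qquad N=P_yM .
\]

Suppose first that $m,h,\one$ are linearly dependent. Choose $k\in\R^3$ with $m,h\in\operatorname{span}(\one,k)$. Then every eigenvector of $K=P_y\diag(k)|_E$ is an eigenvector of $\Afr$. If $k_i=k_j$ with $i\ne j$, the constant vector $e_i-e_j$ is one, and we take a supporting line in this direction.

Otherwise let $k_1<k_2<k_3$ and $l_\xi(y)=\sum_iy_i/(k_i-\xi)$. As $\xi$ runs through $(k_1,k_2)$, this function increases from $-\infty$ to $\infty$. Let $\xi$ be the largest of its roots for $y\in\cR$. Then $l_\xi\ge0$ on $\cR$, with equality somewhere. On the line $l_\xi(y)=0$ we have $l_\xi(Kv)=\xi\,l_\xi(v)$ for $v\in E$. So this supporting line is characteristic.

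Now let $m,h,\one$ be independent. Then
\[
 [N,B]v=(m\cdot v)P_y\diag(h)y-(h\cdot v)P_yMy
\]
does not vanish identically at any positive state. Both $B$ and $N$ are positive and self-adjoint for $\langle\cdot,\cdot\rangle_y$. So $\Afr$ has distinct eigenvalues $\mu,\mu'$, since otherwise $N=\mu B$. Its eigenvectors $v,v'$ satisfy $\langle v',Bv\rangle_y=0$. They also satisfy $\langle v',v\rangle_y\ne0$, since otherwise $B$ and $N$ would commute.

Let $v_0$ span $E\cap m^\perp$. It is an eigenvector exactly where $\det(B_yv_0,Mv_0)=0$, and this condition is affine in $y$. On the resulting convex set of positive states, $v_0$ belongs to one and the same family. The other family can thus be normalized by $m\cdot v=1$ on the whole open simplex.

Differentiate $Nv=\mu Bv$ along $\dot y=v$. We have $\dot Bv=B_vv=0$ and $\dot Nv=-v$. Pairing with $v'$ gives
\[
 (\mu'-\mu)\langle v',B\dot v\rangle_y=\langle v',v\rangle_y\ne0 .
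\]
So $\dot v$ is a nowhere vanishing multiple of $v_0$. With $u_1=m\cdot y$ and the right orientation of $u_2$, the integral curves are concave.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let the coefficients be positive and let $\omega$ be any smooth one-form. Ancient solutions of \eqref{eq:anc} are constant if $A$ is a smooth positive scalar multiple of $\Afr$ on $\Sigma$, or if $A=\Abin$ on a band.
\end{corollary}

\begin{proof}
A positive scalar factor preserves both \eqref{eq:H} and the eigenvectors. Apply Lemma~\ref{lem:barriers} and Theorem~\ref{thm:liouville}.
\end{proof}

\section{Global solutions at finite density}
\begin{theorem}\label{thm:finite}
Fix $\Lambda>0$, numbers $0<\rho_-<\rho_+$, and positive reference coefficients $(m^*,f^*)$. There is $\eta>0$ with the following property. For coefficients within $\eta$ of the reference, an admissible datum with $\rho_-\le\rho^0\le\rho_+$ is global in each of the cases
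\[
 \text{\rm(a) }\|r_3^0\|_\infty\le\eta,\qquad
 \text{\rm(b) }m_1^*=m_2^*=m_3^*,\qquad
 \text{\rm(c) }m_2^*=m_3^*,\ f_{12}^*=f_{13}^*.
\]
\end{theorem}

In this section $\Abin$ is formed with the reference coefficients. We first confine the binary density.

\begin{lemma}\label{lem:confine}
There are $0<\rho_-'<\rho_-$, $\rho_+'>\rho_+$ and a $C^2$ function $\Psi\ge0$ on the binary band $\rho_-'\le\rho\le\rho_+'$ with the following properties. It vanishes for $\rho\in[\rho_-,\rho_+]$, it is positive for $\rho=\rho_\pm'$, and
\begin{equation}\label{eq:Psi}
 D^2\Psi[\xi,\Abin\xi]\ge0,\qquad |D\Psi\,\Abin\xi|^2\lesssim\Psi\,D^2\Psi[\xi,\Abin\xi].
\end{equation}
If $m_1^*=m_2^*$, it depends only on $\rho$.
\end{lemma}

\begin{proof}
For equal masses take $\Psi=(\rho_--\rho)_+^3+(\rho-\rho_+)_+^3$. Otherwise use the notation of \eqref{eq:concave}. Since $Z\ge\max(a,aX)$, we have $\kappa_+>2b$ in the sector $X<a/(4b)$, and $\kappa_-<a/2$ in the sector $X>4b/a$.

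In each sector follow the corresponding integral curves to the ray $\mu=a$. They obey $d\log X/d\mu=(\kappa_\pm-\mu)^{-1}$, so they stay in their sector. Let $\chi_\pm$ be the final value of $X$. These functions are smooth up to both rays, and
\[
 e^{-2b/a}X\le\chi_+\le X\le\chi_-\le e^{2b/a}X,\qquad \partial_Y\chi_+<0<\partial_Y\chi_- ,
\]
each in its own sector. Put $g_+=X_0-\chi_+$ and $g_-=\chi_--X_1$. Choose $X_0$ so small and $X_1$ so large that the sets $\{g_\pm\ge0\}$ lie inside their sectors and miss the given band. Let $\rho_-'$ and $\rho_+'$ correspond to $X=X_0/2$ and $X=2X_1$.

Let $g=g_\pm$ and $v=(1,\kappa_\pm)$. Then $Dg\,v=0$, so $Dg$ is a left eigenvector for the other eigenvalue. Moreover $D^2g[v,v]=-\psi''\partial_Yg>0$ by \eqref{eq:concave}. Young's inequality gives $D^2g[\xi,\Abin\xi]\ge-K(Dg\,\xi)^2$. Where $g>0$, it follows for large $n$ that
\[
 D^2(g^n)[\xi,\Abin\xi]\ge c\,g^{n-2}(Dg\,\xi)^2 .
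\]
Hence $\Psi=\max(g_+,0)^n+\max(g_-,0)^n$, extended by zero, satisfies \eqref{eq:Psi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $\eta\le\kappa\le1$. Consider a time interval on which $\rho\in[\rho_-',\rho_+']$ and, in case (a), $r_3\le\kappa$. The pair $V=(r_1,r_2+r_3)$ satisfies
\[
 V_\tau=\Div(\Abin(V)\nabla V+\mathcal E),\qquad |\mathcal E|^2\lesssim\kappa\cD .
\]
In case (a) this holds because $|\mathcal E|\lesssim(\eta+r_3)|\nabla r|+|\nabla r_3|$. In case (c) the reference coefficients give $(B_yJ)_1=f_{12}^*J_1$ on $E$. The reference equations for $V$ therefore close, and $|\mathcal E|\lesssim\eta|\nabla r|$. In case (b) the bound holds for $\one\cdot\mathcal E$. This is the only component used below, since $\Psi$ then depends only on $\rho$.

We claim that there is $K$ such that $h|\nabla r(\tau)|\le K$, with $h=\min(1,\sqrt\tau)$, for all small $\kappa$. Otherwise take $\kappa_j\to0$ and a first point where $h|\nabla r|=j$. Dilate by the reciprocal gradient. Proposition~\ref{prop:known}(e) gives an ancient solution of the reference system with bounded gradient and unit gradient at the origin. In case (a) it has $r_3=0$.

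In cases (a) and (c), $V$ is constant by Corollary~\ref{cor:rigid}. In case (b), $\rho$ solves a scalar equation and is constant. So $\rho$ and $C$ are constant in all cases. Then $y$ solves the frozen equation and is constant by Corollary~\ref{cor:rigid}. This contradiction proves the claim.

Fix a point $(x_0,\tau)$. Let $\phi$ be the weight of Proposition~\ref{prop:known}(f) if $\tau\le1$, and let $\phi=1$ otherwise. By \eqref{eq:Psi},
\[
 \frac d{d\tau'}\int\phi\Psi(V)\lesssim\int\frac{|\nabla\phi|^2}\phi\Psi(V)+\int(\phi|\nabla r|+|\nabla\phi|)\,|\mathcal E| .
\]
By \eqref{eq:entropy}, $\int_0^\tau\!\int\phi\cD\lesssim h^d$. Since $\Psi(V)$ vanishes initially, Gronwall's lemma gives $\int\phi\Psi(V(\tau))\lesssim\sqrt\kappa\,h^d$. The gradient bound converts this into $\Psi(V(x_0,\tau))\lesssim\kappa^{1/(2d+2)}$. Fix $\kappa$ so small that $\rho$ cannot reach $\rho_\pm'$.

In case (a), integrate the equation for $r_3$ by parts twice, as in \cite[Section 4.2]{B}. The wall term has a favorable sign, so for $\tau'\le\tau\le1$
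\[
 \frac d{d\tau'}\int\phi r_3\lesssim\big(h^{-2}+Kh^{-1}\tau'^{-1/2}\big)\int\phi r_3 .
\]
For $\tau\ge1$ use conservation of mass. In both cases $\int\phi r_3(\tau)\lesssim\eta h^d$, and so $r_3\lesssim\eta^{1/(d+1)}$. For small $\eta$ this is less than $\kappa$.

The assumed bounds therefore persist on the maximal interval. The gradient bound and Proposition~\ref{prop:known}(a) show that this interval is infinite.
\end{proof}

\section{Global solutions at low density}\label{sec:low}
\begin{theorem}\label{thm:low}
There is $\Lambda_->0$ such that, for $0<\Lambda\le\Lambda_-$, every admissible datum with $\rho_-\le\rho^0\le\rho_+$ is global. For $d=3$, the number $\Lambda_-$ also depends on a modulus of continuity of $\rho^0$.
\end{theorem}

We work on the band $\rho_-/2\le\rho\le2\rho_+$, with $\Lambda\le1$. The Gibbs composition $w\in\Sigma$ of \cite[Section 9.2]{B} is defined by $r_i=w_ie^{\xi/m_i}$ with $\xi\in\R$. The map $(\rho,w)\mapsto r$ is a diffeomorphism up to the faces. Its derivative $\partial_\rho r$ is a positive multiple of $M^{-1}r$, which $P_yM$ annihilates. Consequently
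\begin{equation}\label{eq:gibbs}
 J=\Afr(y)\,D_wr\,\nabla w,\qquad \cD\gtrsim|\nabla w|^2,\qquad \partial_\rho C\ge c>0 .
\end{equation}
Put $\beta=1-(d+2)/p$.

\subsection{Regularity of the composition}
\begin{lemma}[Small oscillation]\label{lem:cordes}
There is $\eta>0$ with the following property. Let $r$ be a strong solution of \eqref{eq:chart} on $Q_1$ with values in the band. Suppose that $\sqrt\Lambda$, $|\cJ-1|$, $|\sG-I|$, $\osc\rho$ and $\osc w$ are at most $\eta$ there. Then
\[
 \big\||\nabla w|+\sqrt\Lambda|\nabla\rho|\big\|_{L^p(Q_{1/4})}+[w]_{C^\beta(Q_{1/4})}+\sqrt\Lambda\,[\rho]_{C^\beta(Q_{1/4})}\lesssim1 .
\]
\end{lemma}

\begin{proof}
Let the index $0$ denote values at the pole. Put $\sigma=\rho-\rho_0$ and $v=(D_wr)_0(w-w_0)$. Then
\[
 r-r_0-(\partial_\rho r)_0\,\sigma=v+N(\sigma,v),
\]
where $N$ is $E$-valued, vanishes at zero and has Lipschitz constant $O(\eta)$. Let $q=|\nabla v|+\sqrt\Lambda|\nabla\sigma|$, $a_0=(\rho\,\partial_\rho C)_0$ and $A_0=\Afr(y_0)$. By \eqref{eq:chart} and \eqref{eq:gibbs},
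\[
 \partial_\tau(\cJ\sigma)=\Div\big(\Lambda a_0\nabla\sigma+\sqrt\Lambda\,O(\eta q)\big),\qquad
 \partial_\tau\big(\cJ(v+N)\big)=\Div\big(A_0\nabla v+O(\eta q)\big).
\]
Take a cutoff $\zeta$ that equals one on $Q_{1/2}$ and vanishes near the parabolic boundary of $Q_1$. Then
\begin{align*}
 (\partial_\tau+1-\Lambda a_0\Delta)(\zeta\sigma)&=\partial_\tau N_1+\sqrt\Lambda\Div F_1+f_1,& N_1&=\zeta(1-\cJ)\sigma,\\
 (\partial_\tau+1-A_0\Delta)(\zeta v)&=\partial_\tau N_2+\Div F_2+f_2,& N_2&=\zeta\big((1-\cJ)v-\cJ N\big).
\end{align*}
Here $F_i$ and $f_i$ are supported in $\bar Q_1$, and $|F_i|+|f_i|\lesssim1+\eta q$.

Let $\mathcal H=L^p(\R^d;H^{1/2,p}(-\infty,0))$, with the Bessel potential space in time normed by even extension. Solutions of $(\partial_\tau+1-A_0\Delta)u=\partial_\tau N+\Div F+f$ that vanish for $\tau<-1$ satisfy
\[
 \|u\|_{\mathcal H}+\|\nabla u\|_p\lesssim\|N\|_{\mathcal H}+\|F\|_p+\|f\|_p .
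\]
On the whole time axis this is the Marcinkiewicz multiplier theorem. It passes to the half-axis because the solution operator is causal. (See \cite{JK} for such estimates with variable coefficients.) After the substitution $x\mapsto x/\sqrt\Lambda$, the same estimate applies to the first equation with a constant independent of $\Lambda$.

By \cite{Strichartz}, the $H^{1/2,p}(\R)$ norm of $u$ is equivalent to
\[
 \|u\|_p+\Big\|\Big(\int_0^\infty\Big[\int_{-1}^1|u(\cdot+h\vartheta)-u|\,d\vartheta\Big]^2\frac{dh}{h^2}\Big)^{1/2}\Big\|_p .
\]
Each time increment of $N_i$ is bounded by $O(\eta)$ times that of $\zeta(\sigma,v)$, plus a multiple of that of $\zeta$. Hence $\|N_i\|_{\mathcal H}\lesssim1+\eta\|\zeta(\sigma,v)\|_{\mathcal H}$. The last norm is finite because $r_\tau\in L^p$. For small $\eta$ we conclude that
\begin{equation}\label{eq:onestep}
 \|\zeta(\sigma,v)\|_{\mathcal H}+\|q\|_{L^p(Q_{1/2})}\lesssim1+\eta\|q\|_{L^p(Q_1)} .
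\end{equation}

Let $S<\infty$ be the supremum of $R^\beta\|q\|_{L^p(Q_{R/2}(P))}$ over all cylinders with $Q_{2R}(P)\subset Q_1$. Rescale \eqref{eq:onestep} to $Q_R(P)$, and cover this cylinder by boundedly many cylinders of radius $R/8$. This gives $S\lesssim1+\eta S$, so $S\lesssim1$. Now apply \eqref{eq:onestep} on $Q_{1/2}$. The parabolic Sobolev embedding yields the H\"older bounds.
\end{proof}

The Liouville theorem removes the hypothesis on $w$.

\begin{lemma}\label{lem:smooth}
There are $\eta_1,\theta>0$ with the following property. Let $\Lambda\le\eta_1$ and $R\le\eta_1$. Suppose a solution takes values in the band on $Q_R^\Omega(P)$, and $\osc\rho\le\eta_1$ there. Then
\[
 (|\nabla w|^p)^{1/p}_{Q^\Omega_{\theta R}(P)}\lesssim R^{-1}.
\]
Moreover, $r$ has a H\"older bound on $Q^\Omega_{\theta R}(P)$ that depends only on $R$ and $\Lambda$.
\end{lemma}

\begin{proof}
Reflect and dilate, which changes radii by fixed factors. Consider any sequence of solutions of \eqref{eq:chart} on $Q_1$ along which $\Lambda$, $\cJ-1$, $\sG-I$ and $\osc\rho$ tend to zero. For $P'=(x,\tau)\in Q_1$ let $\mathrm d(P')=\min(1-|x|,\sqrt{1+\tau})$. Let $\theta_j>0$ be the largest number in $(0,\frac14]$ such that $\osc w_j\le\eta$ on every $Q_{\theta_j\mathrm d(P')}(P')$. By Lemma~\ref{lem:cordes}, it suffices to show that $\theta_j$ stays away from zero.

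Suppose $\theta_j\to0$. Choose $P_j$ with $\osc w_j>\eta$ on $Q_{2\theta_j\mathrm d(P_j)}(P_j)$, and dilate about $P_j$ by $\theta_j\mathrm d(P_j)$. Then $\osc_{Q_2}w_j>\eta$. On each fixed cylinder of radius $\frac12$, the oscillation is at most $\eta$ for large $j$.

By Lemma~\ref{lem:cordes}, a subsequence converges locally uniformly to a uniformly H\"older continuous limit on $\R^d\times(-\infty,0]$. The gradients $\nabla w_j$ converge weakly, and $\Lambda_j\nabla C_j\to0$ locally in $L^p$. The limit has constant $\rho$, so it solves $y_\tau=\Div(\Afr(y)\nabla y)$. Its gradient is bounded by the Schauder estimate. By Corollary~\ref{cor:rigid} it is constant. This contradicts the lower bound for the oscillation on $Q_2$.
\end{proof}

\subsection{Control of the total density}
\begin{proof}[Proof of Theorem~\ref{thm:low}]
In the slow time $s=\Lambda\tau$,
\[
 \rho_s=\Div(a\nabla\rho+F),\qquad a=\rho\,\partial_\rho C,\qquad |F|\lesssim|\nabla w| .
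\]
Let $\bar\rho$ solve the linear Neumann problem $\bar\rho_s=\Div(a\nabla\bar\rho)$, $\bar\rho(0)=\rho^0$, with this same coefficient $a(x,s)$. Then $\rho_-\le\bar\rho\le\rho_+$. Put $e=\rho-\bar\rho$ and $\eta_2=\min(\rho_-/2,\eta_1/4)$. Consider an interval $[0,S]$ on which $|e|\le\eta_2$. We show that $|e|\le\eta_2/2$ there if $\Lambda$ is small.

Fix $(x,s)$ and write $\ell=\ell(s)$. By the De Giorgi--Nash estimate for $\bar\rho$, Lemma~\ref{lem:smooth} applies with $R=c\ell$ to all $\tau$-cylinders whose top lies at a slow time in $[s/2,s]$. Stack such cylinders in time. This gives $(|F|^p)^{1/p}\lesssim\ell^{-1}$ for the mean over the $s$-cylinder of radius $\theta c\ell$ at $(x,s)$. In the notation of Lemma~\ref{lem:scalar}, H\"older's inequality yields $\mathcal F(2^{-k}\ell)\lesssim2^{-k\beta}$ for large $k$. Also $\mathcal F(2^{-k}\ell)\le2^{kd/2}\Theta$ for all $k$. Hence, for every large $k_0$,
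\[
 |e(x,s)|\lesssim2^{k_0d/2}\,\Theta+2^{-k_0\beta}.
\]
It remains to prove that $\Theta\to0$ as $\Lambda\to0$, uniformly in $s$ and in the data.

By \eqref{eq:entropy} with $\zeta=1$, we have $\Theta^2\lesssim\Lambda\ell^{-d}$. This settles all $\ell$ above any fixed positive bound. For smaller $\ell$ we have $s=\ell^2$, and
\[
 \Theta^2\lesssim\sup_{x'}\ \Lambda\ell^{-d}\int_0^{\ell^2/\Lambda}\!\!\int_{D_\ell(x')}|\nabla w|^2\,dx\,d\tau .
\]
Let $K$ be large.

If $d=2$, use in \eqref{eq:entropy} the logarithmic cutoff between the radii $\ell$ and $K\ell$. This gives
\[
 \Theta^2\lesssim\Lambda K^2+1/\log K .
\]

If $d=3$, then $\bar\rho$ has a modulus of continuity on $\bar\Omega\times[0,S]$ determined by that of $\rho^0$. (Approximate $\rho^0$ uniformly by Lipschitz functions and use the maximum principle.) So there is $\ell_*>0$ such that Lemma~\ref{lem:smooth} applies to all $\tau$-cylinders of radius $R\le\min(\ell_*,\sqrt\tau)$.

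Let $\ell\le\theta\ell_*/K$ and $R=K\ell/\theta$. By \eqref{eq:entropy}, the times $\tau\le R^2$ contribute $O(\Lambda K^d)$ to $\Theta^2$. The later times are covered by $O(1/(\Lambda K^2))$ intervals $I$ of length $(K\ell)^2$. On each of them, Lemma~\ref{lem:smooth} and H\"older's inequality give $\int_I\int_{D_\ell}|\nabla w|^2\lesssim\ell^dK^{2d/p}$. Therefore
\[
 \Theta^2\lesssim\Lambda K^d+K^{-2(1-d/p)} .
\]

In both dimensions, choose first $k_0$, then $K$, and then $\Lambda_-$. By continuity, $|e|\le\eta_2$ on the whole maximal interval. Lemma~\ref{lem:smooth} then gives a uniform H\"older bound near any finite endpoint. By Proposition~\ref{prop:known}(a), the solution is global.
\end{proof}

\section{Global solutions at high density}\label{sec:high}
\begin{theorem}\label{thm:high}
There is $\Lambda_+<\infty$ such that, for $\Lambda\ge\Lambda_+$, every admissible datum with $\rho_-\le\rho^0\le\rho_+$ is global. Its pressure satisfies
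\[
 \min C^0-\Lambda^{-1/4}\le C\le\max C^0+\Lambda^{-1/4}.
\]
\end{theorem}

\subsection{Molar variables}
Following \cite[Section 5]{B}, put
\[
 z=Mr/C\in\Sigma,\qquad \omega(z)=m^\top L_y,\qquad k(z)=\omega(z)[z-y],\qquad
 T(z)=(M-zm^\top)L_y .
\]
Let $\widehat B_z$ be the resistance with the frictions $f_{ij}/(m_im_j)$. Then $B_yM^{-1}=(C/\rho)\widehat B_z$ and $\widehat B_zz=0$. Hence $T=(\rho/C)(\widehat B_z|_E)^{-1}$. This is a smooth positive multiple of a frozen matrix with equal masses, so Corollary~\ref{cor:rigid} applies to it.

Since $M\nabla r-y\nabla C=C\nabla z+(z-y)\nabla C$, equation \eqref{eq:main} becomes
\begin{equation}\label{eq:molar}
\begin{gathered}
 C_\tau+\Div(CU)=0,\qquad U=-\Lambda\nabla C-\omega[\nabla z]-k\nabla C/C,\\
 C(z_\tau+U\cdot\nabla z)=\Div\big(CT\nabla z+T(z-y)\nabla C\big).
\end{gathered}
\end{equation}
In the time $s=\Lambda\tau$, which is now the fast one,
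\[
 C_s=\Div(a\nabla C+F),\qquad a=C+k/\Lambda,\qquad F=\Lambda^{-1}C\omega[\nabla z].
\]
Let $\bar C$ solve the linear Neumann problem $\bar C_s=\Div(a\nabla\bar C)$, $\bar C(0)=C^0$. Put $e=C-\bar C$. For large $\Lambda$, the bound
\begin{equation}\label{eq:boot}
 |e|\le\Lambda^{-1/4}
\end{equation}
keeps $r$ in a fixed band and keeps $a$ between fixed positive constants.

\subsection{A polynomial gradient bound}
\begin{lemma}\label{lem:poly}
There is $N$ such that, for all large $\Lambda$ and on every interval $[0,S]$ on which \eqref{eq:boot} holds,
\[
 \ell(s)\big(|\nabla z|+\Lambda^{7/8}|\nabla C|\big)<\Lambda^N .
\]
\end{lemma}

\begin{proof}
Let $\beta_0$ be the De Giorgi--Nash exponent for $\bar C$. Fix $N\ge10$ with $(N-2)\beta_0\ge1$. Suppose the bound fails along a sequence $\Lambda\to\infty$. Take a first point of equality, pass to the reflected chart centered there, and dilate by $\ell(s)\Lambda^{-N}$.

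In the new variables let $\mathcal Q=\{|x|<\Lambda^2,\ -\Lambda^4<s\le0\}$ and $C_*=C(0,0)$. On $\mathcal Q$,
\begin{equation}\label{eq:record}
 |\nabla z|+\Lambda^{7/8}|\nabla C|\le3,\qquad |C-C_*|\lesssim\Lambda^{-1/4},\qquad
 \|(\cJ-1,\sG-I)\|_{W^{1,\infty}}\lesssim\Lambda^{-8}.
\end{equation}
The second bound follows from \eqref{eq:boot} and the H\"older estimate for $\bar C$. At the origin, $|\nabla z|+\Lambda^{7/8}|\nabla C|=1$.

\emph{Step 1: a crude H\"older bound.}
The matrix $A_\Lambda$ has norm $O(\Lambda)$. Its eigenvalues are real and bounded below, because $D^2H_0\,A_\Lambda$ is symmetric and increases with $\Lambda$. Put a frozen value $A$ of it in triangular form by an orthogonal change of basis, and solve three scalar heat equations in turn. This shows that $\|D^2v\|_p\lesssim\Lambda^2\|v_\tau-A\Delta v\|_p$ for zero initial data.

The flux in \eqref{eq:chart} is $O(\Lambda)$. Spatial mollification therefore gives the time modulus $(\Lambda|\tau-\tau'|)^{1/2}$ for $r$. So the principal coefficients of \eqref{eq:chart} are within $O(\Lambda^{-3})$ of some $A\Delta$ on each $\tau$-cylinder of radius $\Lambda^{-5}$. The lower-order terms are $O(\Lambda)$. Freezing the coefficients bounds the local $W^{2,1}_p$ norms by a power of $\Lambda$. Hence a H\"older norm of $\nabla r$ on $\frac12\mathcal Q$ is bounded by a fixed power of $\Lambda$.

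\emph{Step 2: the pressure gradient.}
Put $\pi=\Lambda(C-C_*)$, so that $|\pi|\lesssim\Lambda$ and $|\nabla\pi|\lesssim\Lambda^{1/8}$. By \eqref{eq:record},
\[
 \pi_s-C_*\Delta\pi=\Div F'\quad\text{on }\mathcal Q,\qquad |F'|\lesssim1 .
\]
Here the term that contains $\nabla\cJ$ has been included in $F'$ by integration in $x_1$.

Write $\pi=\pi_1+\pi_2$, where $\pi_1$ is the heat potential of $\Div(F'\one_{\mathcal Q})$. Parabolic singular integrals are bounded on $L^2$ and map $L^\infty$ to BMO. So $(|\nabla\pi_1|^2)_{\mathcal Q}\lesssim1$, and $\nabla\pi_1$ is bounded in BMO. The function $\pi_2$ is caloric and $O(\Lambda^2)$, so $|\nabla\pi_2|\lesssim1$ on $\frac12\mathcal Q$.

Thus $\nabla\pi$ has bounded mean oscillation on the $s$-cylinders in $\frac12\mathcal Q$. Its means on such cylinders of radius $R$ are $O(\log(2\Lambda^2/R))$. Take for $R$ a large negative power of $\Lambda$ and use Step 1. This gives
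\[
 |\nabla\pi|\lesssim\log\Lambda\quad\text{on }\tfrac14\mathcal Q .
\]
In particular $\Lambda^{7/8}|\nabla C(0,0)|\to0$, and hence $|\nabla z(0,0)|\to1$.

\emph{Step 3: the moving frame.}
In the chart, \eqref{eq:molar} takes the form
\begin{gather*}
 (\cJ C)_\tau+\Div(\cJ CU)=0,\qquad U=-\nabla\pi-\omega[\nabla z]+O(\Lambda^{-1/2}),\\
 z_\tau+U\cdot\nabla z=\Div(T(z)\nabla z+G)+f,\qquad |G|+|f|\lesssim\Lambda^{-1/2}.
\end{gather*}
Solve $\dot X=(\chi_1*U)(X,\tau)$ with $X(0)=0$. Then $|\dot X|\lesssim\log\Lambda$. Pass to the variable $x-X(\tau)$ and replace $U$ by $U-\dot X$. The last display keeps its form, with $\pi+\dot X\cdot x$ in place of $\pi$. In addition $\int\chi_1U=0$.

An $s$-cylinder of fixed radius $R$ lasts $R^2/\Lambda$ in the time $\tau$. During this time the frame moves by $o(1)$. So Step 2 and the John--Nirenberg inequality give, for every ball $B$ and every bounded interval $I\subset(-\infty,0]$,
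\begin{equation}\label{eq:bmo}
 \limsup_{\Lambda\to\infty}\int_I\big(|U-(U)_B|^p\big)_B\,d\tau\lesssim|I| .
\end{equation}
The constant is independent of $B$ and $I$. In particular $U$ is locally bounded in $L^p$.

Spatial mollification of the equation for $z$ now gives a uniform local H\"older bound for $z$. Interpolation between $|G|\lesssim\Lambda^{-1/2}$ and the bound of Step 1 shows that $G$ is uniformly H\"older continuous, with a small fixed exponent. By the Schauder estimate, $\nabla z$ is locally equicontinuous up to $\tau=0$.

Along a subsequence, $z$ and $\nabla z$ converge locally uniformly and $U$ converges weakly. The product $\cJ C$ tends uniformly to a positive constant, so the limiting drift is divergence free. The limit of $U+\omega[\nabla z]$ is curl free. By \eqref{eq:bmo}, the limiting drift is bounded in BMO at almost every time.

The limit is therefore an ancient solution of \eqref{eq:anc} with $A=T$, and $|\nabla z(0,0)|=1$. This contradicts Corollary~\ref{cor:rigid}.
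\end{proof}

\subsection{Control of the pressure}
\begin{proof}[Proof of Theorem~\ref{thm:high}]
Consider an interval $[0,S]$ on which \eqref{eq:boot} holds, and apply Lemma~\ref{lem:scalar} to $e$. We have $|F|^2\lesssim\Lambda^{-2}\cD$ and $ds=\Lambda\,d\tau$. Use \eqref{eq:entropy} with a cutoff at scale $R$ on a $\tau$-interval of length $R^2/\Lambda$, and also with $\zeta=1$. This gives
\[
 \Theta\lesssim\Lambda^{-1/2},\qquad \mathcal F(R)\lesssim\Lambda^{-1/2}\quad(R\le\ell).
\]
Lemma~\ref{lem:poly} gives $\mathcal F(2^{-k}\ell)\lesssim2^{-k}\Lambda^N$ for $k\ge1$. Therefore
\[
 |e|\lesssim\Lambda^{-1/2}+\sum_{k\ge1}\min\big(\Lambda^{-1/2},2^{-k}\Lambda^N\big)\lesssim\Lambda^{-1/2}\log\Lambda .
\]
For large $\Lambda$ this improves \eqref{eq:boot} by a factor of two. So \eqref{eq:boot} holds on the whole maximal interval. The pressure bounds follow from the maximum principle for $\bar C$. Lemma~\ref{lem:poly} bounds $\nabla r$ near any finite endpoint, and Proposition~\ref{prop:known}(a) shows that the solution is global.
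\end{proof}

\end{document}
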